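\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\Rad{\operatorname{Rad}}
\def\La{\Lambda}
\def\la{\lambda}
\def\fS{\mathfrak S}
\def\sA{\mathcal A}
\def\sF{\mathcal F}
\def\sH{\mathcal H}
\def\sP{\mathcal P}
\def\sS{\mathcal S}
\def\sT{\mathcal T}
\def\bsi{{\boldsymbol i}}
\def\bsj{{\boldsymbol j}}
\def\bsg{{\boldsymbol g}}
\def\reg{\text{-reg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}
\baselineskip16pt

\title[Irreducible modules of $q$-Schur superalgebras]
{A short proof of the classification of irreducible modules of
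$q$-Schur superalgebras at a root of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $q$ a primitive $l$th root of unity with $l$ odd, and $m+n\geq r$,
Du, Gu and Wang classified the irreducible modules of the $q$-Schur
superalgebra $\sS_F(m|n,r)$. We give a short elementary proof of their
theorem, including the Brauer correspondence of primitive idempotents
and the tensor product formula. The proof is valid in every
characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The $q$-Schur superalgebra $\sS_F(m|n,r)$ of Du and Rui \cite{DR} is the
commutant of Mitsuhashi's Hecke algebra action \cite{Mi} on a tensor
superspace. When $F$ has characteristic $0$, $q$ has odd order $l$ and
$m+n\geq r$, its irreducible modules were classified by Du, Gu and Wang
\cite[Th.~11.2]{DGW}. They are labelled by the triples $(\la,\xi,\eta)$ of
partitions in which $\la$ is $l$-regular, $\xi$ has at most $m$ parts,
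$\eta$ has at most $n$ parts, and $|\la|+l|\xi|+l|\eta|=r$. The labels
come from Brauer homomorphisms, which match the primitive idempotents
having a given defect group with those having trivial defect group in
another algebra.

The proof in \cite{DGW} follows the approach of Scott \cite{S} and Du
\cite{Du}, and is long. It develops relative norms on the tensor
superspace, analyses structure constants to obtain a chain of ideals,
characterises these ideals as images of norms, compares the norm basis
with a dual monomial basis, and identifies defect groups with vertices.
Positive characteristic was treated by the same authors in \cite{DGW2}.
Du, Lin and Zhou \cite{DLZ} later gave a classification by highest
weights for all $m,n,r$, based on the quantum hyperalgebra and a
presentation of $\sS_F(m|n,r)$. For $q=1$ in odd characteristic, the
classification is due to Donkin \cite{D} if $m,n\geq r$ and to Brundan
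and Kujawa \cite{BK} in general.

In this paper we prove the theorem of \cite{DGW} (Theorem \ref{main} and
Corollary \ref{tensor}) with no relative norms, vertices, structure
constants or quantum groups. The algebra has a basis $\{N_A\}$ indexed
by matrices, and the proof rests on two observations about it.

First, one symmetriser computation shows that the $N_A$ with all entries
of $A$ less than $l$ span the ideal of maps factoring through a free
module of the Hecke algebra. This fact is used twice: it supplies the
label $\la$, and in degree $l$ it shows that the Frobenius morphism
respects comultiplication. Second, the $k$th Brauer homomorphism has the
form
$$N_A\longmapsto\sum_{A=B+lC}\pm N_B\otimes\tau_C .$$
The chain of ideals and all of its layers can be read off from this
formula by dividing the entries of $A$ by $l$ with remainder.

The objects we use are known ones. The basis is that of \cite{DR,DGW}.
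The bialgebra is the one attached to an $R$-matrix in \cite{FRT}, and
agrees with Manin's \cite{Ma} up to signs. The Frobenius morphism, and
the calculation in Lemma \ref{frob}(1), go back to Parshall and Wang
\cite[\S7.2]{PW}, and to \cite[\S9]{DGW} in the super case. The ideals
and the Brauer homomorphisms are taken from \cite{DGW} (see also
\cite{DD}), where Lemma 7.1, Theorem 9.6 and Lemma 10.5 correspond to our
Lemma \ref{bottom} and Proposition \ref{layer}. Our contribution is the
direct route to these statements. For ordinary Schur algebras, related
treatments of Steinberg's tensor product theorem were given by Kuhn
\cite{K} and Touz\'e \cite[App.~B]{T}.

Apart from basic facts on Hecke algebras and finite dimensional algebras,
we assume only the classifications of irreducible modules for Hecke
algebras and for classical Schur algebras, which are recalled in \S5.
The sections are as follows.
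\begin{enumerate}
\item Introduction
\item Quantum Schur superalgebras and an ideal
\item Quantum matrices and the Frobenius morphism
\item Brauer homomorphisms and a filtration of ideals
\item Classification of irreducible $\sS_F(m|n,r)$-modules
\item Appendix: a comparison with the definitions of Du--Gu--Wang
\end{enumerate}

Throughout, $F$ is a field of any characteristic, $l\geq3$ is odd, and
$q\in F$ is a primitive $l$th root of $1$. Thus $q^2$ also has order $l$.
As in \cite{DGW}, modules are not graded. Endomorphisms of tensor space
are written on the right. The symbol $[i<j]$ is $1$ if $i<j$ and $0$
otherwise.

\section{Quantum Schur superalgebras and an ideal}

Let $V$ have basis $v_1,\ldots,v_{m+n}$. Put $\hat i=0$ for $i\leq m$ and
$\hat i=1$ for $i>m$, and define
$$q_i=q_{ii}=\begin{cases}q,&\hat i=0,\\-q^{-1},&\hat i=1,\end{cases}
\qquad\qquad q_{ij}=(-1)^{\hat i\hat j}\quad(i\neq j).$$
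Then $q_{ij}^l=(-1)^{\hat i\hat j}$ for all $i,j$. If $\hat i=\hat j$, then
$q_iq_j=q^{\pm2}$; if $\hat i\neq\hat j$, then $q_i\neq q_j$.

Let $\sH=\sH_r$ be the Hecke algebra of $W=\fS_r$, with standard basis
$\{\sT_w\}$ and quadratic relations $(\sT_s-q)(\sT_s+q^{-1})=0$ for the
basic transpositions $s=s_a=(a,a+1)$. The group $W$ acts by place
permutation on words $\bsj=(j_1,\ldots,j_r)$ in the letters
$1,\ldots,m+n$. The algebra $\sH$ acts on the tensors
$v_\bsj=v_{j_1}\otimes\cdots\otimes v_{j_r}$ by
\begin{equation}\label{action}
v_\bsj\sT_{s_a}=q_{j_aj_{a+1}}v_{\bsj s_a}+[j_{a+1}<j_a](q-q^{-1})v_\bsj ;
\end{equation}
see \cite{Mi}. The {\it $q$-Schur superalgebra} is
$$\sS_r=\sS_F(m|n,r)=\End_{\sH}(V^{\otimes r}).$$

For a composition $\mu$ of $r$ with $m+n$ parts, let $\bsi_\mu$ be the
weakly increasing word with $\mu_i$ letters $i$. Let $W_\mu$ be its
stabiliser, $\sH_\mu$ the corresponding parabolic subalgebra, and
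$v_\mu=v_{\bsi_\mu}$. By \eqref{action},
$v_\mu\sT_w=\chi_\mu(w)v_\mu$ for $w\in W_\mu$, where
$\chi_\mu(w)=\prod_iq_i^{\ell(w_i)}$ if
$w=(w_i)\in\prod_i\fS_{\mu_i}$. If $d$ is shortest in $W_\mu d$, then each
step in a reduced expression of $d$ swaps an increasing pair of letters, so
\begin{equation}\label{shortest}
v_\mu\sT_d=\pm v_{\bsi_\mu d}.
\end{equation}
Hence $V^{\otimes r}=\bigoplus_\mu v_\mu\sH$, and $v_\mu\sH$ is induced from
the one-dimensional $\sH_\mu$-module $Fv_\mu$. For any right $\sH$-module
$X$, evaluation at $v_\mu$ therefore gives
\begin{equation}\label{recip}
\Hom_\sH(v_\mu\sH,X)\cong X[\mu]:=
\{u\in X\mid u\sT_w=\chi_\mu(w)u\text{ for all }w\in W_\mu\}.
\end{equation}

Let $A=(A_{ij})$ be an $(m+n)\times(m+n)$ matrix over $\mathbb N$ with entry
sum $r$. List the pairs $(i,j)$ in lexicographic order, repeating $(i,j)$
exactly $A_{ij}$ times. The first and second coordinates form two words
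$\bsi_A$ and $\bsj_A$. If $\mu$ is the vector of row sums of $A$, then
$\bsi_A=\bsi_\mu$, and $\bsj_A$ is weakly increasing on each block of $\mu$.
Its stabiliser in $W_\mu$ is the parabolic subgroup
$W_A=\prod_{i,j}\fS_{A_{ij}}$. As $A$ runs over the matrices with row sums
$\mu$, the words $\bsj_A$ represent the $W_\mu$-orbits. Applying
\eqref{shortest} in each block gives
\begin{equation}\label{blocks}
v_{\bsj_A}\sT_d=\pm v_{\bsj_Ad}\qquad(d\in W_\mu\text{ shortest in }W_Ad).
\end{equation}
Let $M(r)$ be the set of those $A$ with $A_{ij}\leq1$ whenever
$\hat i\neq\hat j$.

\begin{lemma}\label{basis}
The algebra $\sS_r$ has a basis $\{N_A\mid A\in M(r)\}$ with the following
property. If $A$ has row sums $\mu$, then $N_A$ kills $v_\nu\sH$ for
$\nu\neq\mu$, and $v_\mu N_A$ is the unique element $u_A$ of
$V^{\otimes r}[\mu]$ that is supported on the orbit $\bsj_AW_\mu$ and has
coefficient $1$ at $v_{\bsj_A}$.
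\end{lemma}

\begin{proof}
Write $\bsi_\mu=(i_1,\ldots,i_r)$, and let $s_a\in W_\mu$. By
\eqref{action}, a vector $u=\sum u_\bsj v_\bsj$ satisfies
$u\sT_{s_a}=q_{i_a}u$ if and only if
\begin{itemize}
\item[(i)] $u_{\bsj s_a}=q_{j_aj_{a+1}}q_{i_a}u_\bsj$ whenever $j_a<j_{a+1}$, and
\item[(ii)] $u_\bsj=0$ whenever $j_a=j_{a+1}$ and $j_a,i_a$ have different parities.
\end{itemize}
By (i), the coefficients of $u\in V^{\otimes r}[\mu]$ on $\bsj_AW_\mu$ are
multiples of $u_{\bsj_A}$ by fixed scalars. By (ii), they vanish if
$A\notin M(r)$. If $A\in M(r)$, then (ii) is vacuous on this orbit, and (i)
is solved by
$$u_A=\sum_{\bsj\in\bsj_AW_\mu}
\Bigg(\prod_{a<b,\ i_a=i_b,\ j_a>j_b}q_{j_aj_b}q_{i_a}\Bigg)v_\bsj .$$
So the $u_A$ with $A\in M(r)$ of row sums $\mu$ form a basis of
$V^{\otimes r}[\mu]$. Now apply \eqref{recip}.
\end{proof}

For $A\in M(r)$ and $k\geq-1$, put
$$\delta(A)=\sum_{i,j}\lfloor A_{ij}/l\rfloor,\qquad
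I_k(r)=\operatorname{span}\{N_A\mid A\in M(r),\ \delta(A)\leq k\}.$$
Thus $I_{-1}(r)=0$ and $I_{\lfloor r/l\rfloor}(r)=\sS_r$.

\begin{lemma}\label{bottom}
The space $I_0(r)$ is the ideal of $\sS_r$ consisting of the endomorphisms
that factor through a free $\sH$-module.
\end{lemma}

\begin{proof}
This ideal is spanned by the composites $v_\mu\sH\to\sH\to V^{\otimes r}$,
extended by zero on the other summands. Put
$y_\mu=\sum_{w\in W_\mu}\chi_\mu(w)\sT_w$. For a basic transposition
$s\in W_\mu$, an element $u=\sum u_w\sT_w$ satisfies $u\sT_s=\chi_\mu(s)u$ if
and only if $u_{ws}=\chi_\mu(s)u_w$ whenever $\ell(ws)>\ell(w)$. It follows
that $\sH[\mu]=\sH y_\mu$ and, by left-right symmetry, that
$\sH_\mu y_\mu=Fy_\mu$. So, by \eqref{recip}, the values of the composites at
$v_\mu$ span $V^{\otimes r}y_\mu$. By \eqref{blocks}, this space is spanned
by the vectors $v_{\bsj_A}y_\mu$, where $A$ has row sums $\mu$.

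Each $v_{\bsj_A}y_\mu$ lies in $V^{\otimes r}[\mu]$ and is supported on
$\bsj_AW_\mu$. Hence it is zero if $A\notin M(r)$, and is a multiple
$\kappa_Au_A$ otherwise. By \eqref{blocks}, only the terms of $y_\mu$ with
$w\in W_A$ contribute to the coefficient of $v_{\bsj_A}$. Therefore
$$\kappa_A=\prod_{i,j}\ \sum_{w\in\fS_{A_{ij}}}(q_iq_j)^{\ell(w)}
=\prod_{i,j}\ \prod_{a=1}^{A_{ij}}
\big(1+q_iq_j+\cdots+(q_iq_j)^{a-1}\big).$$
If $\hat i\neq\hat j$, then $A_{ij}\leq1$ and the $(i,j)$ factor is $1$. If
$\hat i=\hat j$, then $q_iq_j$ has order $l$, so the factor is nonzero exactly
when $A_{ij}<l$. Thus $\kappa_A\neq0$ if and only if $\delta(A)=0$.
\end{proof}

\section{Quantum matrices and the Frobenius morphism}

Let $\sA_r=\sS_r^*$ be the dual coalgebra. The inclusions of algebras
$$\sS_{r+r'}\subseteq
\End_{\sH_r\otimes\sH_{r'}}(V^{\otimes r}\otimes V^{\otimes r'})
=\sS_r\otimes\sS_{r'}$$
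dualise to coalgebra maps $\sA_r\otimes\sA_{r'}\to\sA_{r+r'}$. These make
$\sA=\bigoplus_{r\geq0}\sA_r$ a bialgebra in the ordinary sense, with no
sign rule. Define $c_{\bsi\bsj}\in\sA_r$ by
$v_\bsi f=\sum_\bsj c_{\bsi\bsj}(f)v_\bsj$ for $f\in\sS_r$. Then
$c_{\bsi\bsj}=c_{i_1j_1}\cdots c_{i_rj_r}$. By Lemma \ref{basis}, the
lexicographically ordered monomials
$$c^A=c_{\bsi_A\bsj_A}=\prod_{i,j}c_{ij}^{A_{ij}}\qquad(A\in M(r))$$
form the basis of $\sA_r$ dual to $\{N_A\}$.

For $f\in\sS_2$, compare the coefficients of $v_h\otimes v_j$ in
$(v_i\otimes v_g)\sT_{s_1}f=(v_i\otimes v_g)f\sT_{s_1}$. This gives, for all
$i,j,g,h$,
\begin{equation}\label{rel}
q_{ig}\,c_{gh}c_{ij}-q_{jh}\,c_{ij}c_{gh}
=\big([j<h]-[g<i]\big)(q-q^{-1})\,c_{ih}c_{gj}.
\end{equation}

\begin{lemma}\label{frob}
For $\hat i=\hat j$, put $z_{ij}=c_{ij}^l$.
\begin{enumerate}
\item We have $c_{gh}z_{ij}=(-1)^{\hat i(\hat g+\hat h)}z_{ij}c_{gh}$ for all
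$g,h$. In particular, the $z_{ij}$ commute with one another.
\item We have $\Delta(z_{ij})=\sum_{\hat g=\hat i}z_{ig}\otimes z_{gj}$, and the
counit sends $z_{ij}$ to $\delta_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $x=c_{ij}$, $y=c_{gh}$ and $\theta=(-1)^{\hat i(\hat g+\hat h)}$. If
$g\geq i$ and $h\leq j$, then \eqref{rel} reads $yx=(q_{jh}/q_{ig})xy$. If
$g\leq i$ and $h\geq j$, then interchanging $x$ and $y$ gives
$yx=(q_{jh}/q_{ig})^{-1}xy$. As $(q_{jh}/q_{ig})^l=\theta$, both cases follow.

Otherwise $g-i$ and $h-j$ are nonzero and have the same sign
$\epsilon=\pm1$. Then \eqref{rel} reads $yx=\theta xy+\gamma w$, with
$\gamma\in F$ and $w=c_{ih}c_{gj}$. The first two cases give
$$c_{ih}x=(q_i/q_{jh})^\epsilon xc_{ih},\qquad
c_{gj}x=(q_j/q_{ig})^\epsilon xc_{gj}.$$
So $wx=\theta\zeta xw$, where $\zeta=(q_iq_j)^\epsilon$ has order $l$. Hence
\begin{align*}
yx^l&=\theta^lx^ly+\gamma\sum_{a=0}^{l-1}\theta^ax^awx^{l-1-a}\\
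&=\theta x^ly+\gamma(1+\zeta+\cdots+\zeta^{l-1})x^{l-1}w=\theta x^ly.
\end{align*}

(2) The basis elements of $\sS_l$ outside $I_0(l)$ are the $N_A$ for which $A$
has a single nonzero entry $A_{ij}=l$, with $\hat i=\hat j$. Such an element is
dual to $z_{ij}$. It sends $v_i^{\otimes l}$ to $v_j^{\otimes l}$ and kills
all other basis tensors, so these elements multiply as matrix units. Since
$I_0(l)$ is an ideal by Lemma \ref{bottom}, the $z_{ij}$ are the matrix entries
of an algebra homomorphism
$$\sS_l\longrightarrow\sS_l/I_0(l)\cong
\operatorname{Mat}_m(F)\times\operatorname{Mat}_n(F).$$
This is the assertion.
\end{proof}

Let $A(m,n)=F[\,t_{ij}\mid\hat i=\hat j\,]$ be the coordinate bialgebra of the
monoid $\operatorname{Mat}_m\times\operatorname{Mat}_n$. By Lemma \ref{frob},
there is a homomorphism of bialgebras, the {\it Frobenius morphism}
$$\sF:A(m,n)\longrightarrow\sA,\qquad t_{ij}\longmapsto z_{ij}.$$
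The homogeneous component $A(m,n)_k$ of degree $k$ is a subcoalgebra. Its dual
algebra is
$$S(m,n)_k=\bigoplus_{i=0}^kS(m,i)\otimes S(n,k-i),$$
where $S(m,i)$ and $S(n,k-i)$ are the classical Schur algebras \cite{G}.

\section{Brauer homomorphisms and a filtration of ideals}

For $0\leq k\leq r/l$, the map
\begin{equation}\label{mult}
\sA_{r-lk}\otimes A(m,n)_k\longrightarrow\sA_r,\qquad
x\otimes t\longmapsto x\sF(t),
\end{equation}
is a homomorphism of coalgebras. Its dual is the {\it Brauer homomorphism}
$$\phi_k:\sS_r\longrightarrow\sS_{r-lk}\otimes S(m,n)_k .$$

\begin{proposition}\label{layer}
For $0\leq k\leq r/l$, we have
$$\ker\phi_k=I_{k-1}(r)\quad\text{and}\quad
\phi_k(I_k(r))=I_0(r-lk)\otimes S(m,n)_k.$$
In particular, $0\subseteq I_0(r)\subseteq I_1(r)\subseteq\cdots\subseteq\sS_r$
is a chain of ideals.
\end{proposition}

\begin{proof}
Let $C$ run over the matrices over $\mathbb N$ with entry sum $k$ and with
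$C_{ij}=0$ for $\hat i\neq\hat j$. The monomials $t^C$ form a basis of
$A(m,n)_k$; let $\{\tau_C\}$ be the dual basis. For $B\in M(r-lk)$, we have
$B+lC\in M(r)$, and Lemma \ref{frob}(1) gives $c^B\sF(t^C)=\pm c^{B+lC}$.
Dually,
\begin{equation}\label{formula}
\phi_k(N_A)=\sum_{(B,C):\,B+lC=A}\pm N_B\otimes\tau_C .
\end{equation}
If $A=B+lC$, then $\delta(A)=\delta(B)+k$. The sum is nonempty exactly when
$\delta(A)\geq k$, and the sums for different $A$ have no basis element in
common. This gives the kernel.

If $\delta(A)=k$, then $\delta(B)=0$. So the sum has a single term, in which
$C$ and $B$ are the entrywise quotient and remainder of $A$ on division by
$l$. Every pair $(B,C)$ with $\delta(B)=0$ arises in this way. This gives
$\phi_k(I_k(r))$.
\end{proof}

\begin{definition}\label{defect}
Let $P_k\cong(\fS_l)^k$ be the parabolic subgroup of type $(1^{r-lk},l^k)$. A
primitive idempotent of $\sS_r$ has {\it defect group} $P_k$ if it lies in
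$I_k(r)\setminus I_{k-1}(r)$. A primitive idempotent of
$\sS_{r-lk}\otimes S(m,n)_k$ has {\it trivial defect group} if it lies in the
ideal $\phi_k(I_k(r))=I_0(r-lk)\otimes S(m,n)_k$.
\end{definition}

\section{Classification of irreducible $\sS_F(m|n,r)$-modules}

We recall some standard facts about a finite dimensional algebra $R$.
Idempotents $e,f$ are {\it equivalent} if $e=ab$ and $f=ba$ for some $a\in eRf$
and $b\in fRe$. The map $e\mapsto L(e)=Re/\Rad(Re)$ is a bijection from the
classes of primitive idempotents to the isomorphism classes of irreducible
modules, and $L(e)$ is the only irreducible module not killed by $e$. A
primitive idempotent $e$ lies in an ideal $K$ if and only if $KL(e)\neq0$.
Reduction modulo $K$ is a bijection from the classes of primitive idempotents
outside $K$ to the classes of primitive idempotents of $R/K$.

\begin{lemma}\label{transfer}
Let $\phi:R\to R'$ be a homomorphism of finite dimensional algebras. Let
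$I\supseteq\ker\phi$ be an ideal of $R$ such that $I'=\phi(I)$ is an ideal of
$R'$. Then $\phi$ induces a bijection from the classes of primitive idempotents
of $R$ in $I\setminus\ker\phi$ to the classes of primitive idempotents of $R'$
in $I'$. For such an idempotent $e$, the module $L(e)$ is the pullback of
$L(\phi(e))$ along $\phi$.
\end{lemma}

\begin{proof}
The bijection holds with $\phi(R)\cong R/\ker\phi$ in place of $R'$. For
idempotents $e',f'\in I'$, we have $e'\phi(R)f'=e'I'f'=e'R'f'$. So primitivity
and equivalence of idempotents in $I'$ mean the same in $\phi(R)$ as in $R'$.

Let $L=L(\phi(e))$ and $0\neq u\in L$. Then $I'u=I'R'u=I'L=L$, so $L$ is
irreducible over $R$. It is not killed by $e$, and hence is $L(e)$.
\end{proof}

Let $\La^+(m,i)$ be the set of partitions of $i$ with at most $m$ parts. Let
$\La^+_{l\reg}(r)$ be the set of partitions of $r$ in which no nonzero part
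occurs $l$ or more times. We use two classical results.
\begin{itemize}
\item[(H)] The irreducible $\sH_r$-modules, and hence their projective covers
$Q_\la$, are indexed by $\la\in\La^+_{l\reg}(r)$ \cite[7.6]{DJ}.
\item[(S)] The irreducible $S(m,i)$-modules $L(\xi)$ are indexed by their
highest weights $\xi\in\La^+(m,i)$, and are absolutely irreducible
\cite[\S3.5]{G}, \cite[Ch.~4]{Mat}.
\end{itemize}
Put
$$\sP_r^k=\bigcup_{i=0}^k
\La^+_{l\reg}(r-lk)\times\La^+(m,i)\times\La^+(n,k-i),\qquad
\sP_r=\bigcup_{0\leq k\leq r/l}\sP_r^k .$$
Let $E_r$ be the set of classes of primitive idempotents of $\sS_r$. It is the
disjoint union of the sets $E_r^k$ of classes with defect group $P_k$. Let
$\bar E_r^k$ be the set of classes of primitive idempotents of
$\sS_{r-lk}\otimes S(m,n)_k$ with trivial defect group.

\begin{theorem}[{\cite[Th.~11.2]{DGW}}]\label{main}
Let $m+n\geq r$ and $0\leq k\leq r/l$.
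\begin{enumerate}
\item The Brauer homomorphism $\phi_k$ induces a bijection $E_r^k\to\bar E_r^k$.
\item There is a bijection $\bar E_r^k\to\sP_r^k$.
\end{enumerate}
Together these give a bijection $\pi:E_r\to\sP_r$.
\end{theorem}

\begin{proof}
(1) By Proposition \ref{layer}, Lemma \ref{transfer} applies to $\phi_k$ and
$I=I_k(r)$.

(2) Put $r'=r-lk$. By (S), the irreducible modules of
$\sS_{r'}\otimes S(m,n)_k$ are, without repetition,
\begin{equation}\label{simples}
L(e)\otimes L(\xi)\otimes L(\eta)\qquad
(e\in E_{r'},\ \xi\in\La^+(m,i),\ \eta\in\La^+(n,k-i),\ 0\leq i\leq k).
\end{equation}
The set $\bar E_r^k$ corresponds to those not killed by
$I_0(r')\otimes S(m,n)_k$, that is, to those with $e\in I_0(r')$.

As for any endomorphism algebra, $e\mapsto V^{\otimes r'}e$ is a bijection from
$E_{r'}$ to the isomorphism classes of indecomposable summands of the
$\sH_{r'}$-module $V^{\otimes r'}$. An idempotent endomorphism factors through
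a free module if and only if its image is projective. So, by Lemma
\ref{bottom}, $e\in I_0(r')$ if and only if $V^{\otimes r'}e\cong Q_\la$ for
some $\la$. Since $m+n\geq r'$, we may take $\mu=(1^{r'},0,\ldots,0)$, and then
the summand $v_\mu\sH_{r'}$ of $V^{\otimes r'}$ is free of rank one. Hence every
$Q_\la$ occurs. By (H), sending the module \eqref{simples} to $(\la,\xi,\eta)$
gives the required bijection.
\end{proof}

Write $L_q(\la,\xi,\eta)=L(e)$ when $\pi(e)=(\la,\xi,\eta)$, and
$L_q(\la)=L_q(\la,\emptyset,\emptyset)$. The last assertion of Lemma
\ref{transfer}, with \eqref{simples}, gives the following.

\begin{corollary}[{\cite[Cor.~11.3]{DGW}}]\label{tensor}
Let $m+n\geq r$. The modules $L_q(\la,\xi,\eta)$, for $(\la,\xi,\eta)\in\sP_r$,
are pairwise non-isomorphic and exhaust the irreducible
$\sS_F(m|n,r)$-modules. If $(\la,\xi,\eta)\in\sP_r^k$, then
$$L_q(\la,\xi,\eta)\cong L_q(\la)\otimes L(\xi)\otimes L(\eta),$$
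where $\sS_F(m|n,r)$ acts on the right hand side through $\phi_k$.
\end{corollary}

\begin{remarks}
(1) The hypothesis $m+n\geq r$ was used only to show that every $Q_\la$ occurs.
The theorem and corollary hold for all $m,n,r$ if one keeps just those $\la$
for which $Q_\la$ is a summand of $V^{\otimes|\la|}$; compare
\cite[Rem.~11.4(2)]{DGW}. We do not describe this set combinatorially.

(2) The argument also applies when $q=1$ and $l$ is the characteristic of $F$,
assumed odd. Indeed, it remains true that $q^l=1$, and that $l$ is the least
$a>0$ with $1+q^2+\cdots+q^{2(a-1)}=0$. This gives the classification for
Schur superalgebras with $m+n\geq r$.
\end{remarks}

\section{Appendix: a comparison with the definitions of Du--Gu--Wang}

The proof above does not depend on this section. Here we check that our objects
are those of \cite{DGW}, whose numbering we take from the arXiv version. Our
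index $k$ corresponds to $\vec r=(r-lk,k)$ there.

Let $A\in M(r)$ have row sums $\mu$ and column sums $\la$. Then
$\bsj_A=\bsi_\la d$ for a unique distinguished double coset representative $d$,
and $W_A=d^{-1}W_\la d\cap W_\mu$. The basis element $N^d_{\mu\la}$ of
\cite[\S5]{DGW} kills $v_\nu\sH$ for $\nu\neq\mu$. It sends $v_\mu$ to
$\sum_w\chi_\mu(w)v_{\bsj_A}\sT_w$, where $w$ runs over the shortest
representatives of $W_A\backslash W_\mu$. By \eqref{blocks} and Lemma
\ref{basis}, it equals $N_A$. A maximal $l$-parabolic subgroup of $W_A$ has
$\delta(A)$ factors $\fS_l$. So $I_k(r)$ is the ideal $I_F(P_k,r)$ of
\cite[\S6]{DGW}.

In \cite[\S8]{DGW}, the dual of $\sS_r$ is described by monomials
$x_{\bsi,\bsj}$ in Manin's superalgebra, with
$$c_{\bsi\bsj}=(-1)^{\sum_{a<b}\hat j_a(\hat i_b+\hat j_b)}x_{\bsi,\bsj}.$$
The sign is unchanged when pairs $(i_b,j_b)$ of equal parity are appended on
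the right. Hence \eqref{mult} is the coalgebra map $F_{\vec r}$ of
\cite[\S9]{DGW}, and $\phi_k=\phi_{\vec r}$. It follows that Definition
\ref{defect} agrees with the definitions in \cite[\S10]{DGW}, and that $E_r^k$,
$\bar E_r^k$ and $\sP_r^k$ are the sets $E_r^{\vec r}$, $E^1_{\vec r}$ and
$\sP_{\vec r}$ there.

Finally, $\phi_{\vec r}$ is stated to be surjective in \cite[Def.~9.4]{DGW}, but
this fails in general. For $m+n\geq2$, $r=2l$ and $k=1$, the map \eqref{mult}
kills the nonzero element $z_{11}\otimes t_{22}-z_{22}\otimes t_{11}$. The
classification is unaffected, since Lemma \ref{transfer} needs only that
$\phi_k(I_k(r))$ is an ideal.

\end{document}
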